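# Hedetniemi's identity for Shannon OR-capacity fails at every integer from four on

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeiss recently showed that for every integer $m\ge7$ there is a graph of Shannon OR-capacity greater than $m$ whose categorical product with $K_m$ has capacity less than $m$. He left the values $3,4,5,6$ open. We settle the values $4$, $5$ and $6$: such a graph exists for every $m\ge4$, and it can be taken triangle-free. We also obtain a counterexample to the product identity whose smaller factor capacity is below $4$; the previous record was about $5.196$. The main step is a pair of graphs of capacity exactly $4$, on 120 and 11 vertices, on which Shannon capacity is not multiplicative. No computer calculation is used.

## 1. Introduction

Graphs are finite, simple and nonempty, and $\sim$ denotes adjacency. The *categorical product* $G\times H$ and the *OR-product* $G\vee H$ both have vertex set $V(G)\times V(H)$. Two pairs are adjacent in $G\times H$ if they are adjacent in both coordinates, and in $G\vee H$ if they are adjacent in at least one. We write $G^n$ for the $n$th OR-power and call its vertices *words*. The *Shannon OR-capacity* is
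$$C(G)=\lim_{n\to\infty}\omega(G^n)^{1/n}=\sup_{n\ge1}\omega(G^n)^{1/n}.$$
It equals the ordinary Shannon capacity of the complement of $G$.

Capacity is monotone under homomorphisms, so $C(G\times H)\le\min\{C(G),C(H)\}$. Simonyi [14] asked whether the Hedetniemi-type identity
$$C(G\times H)=\min\{C(G),C(H)\}\tag{1}$$
always holds. It does when the minimum is $1$ or $2$.

### Previous results

Zeiss [17] disproved (1). His results on where it fails, which to my knowledge are the best known, are as follows.

* For every integer $m\ge7$ there is a graph $G$ with $C(G\times K_m)\le m-\frac14<m<C(G)$ [17, Theorem 1].
* There is a counterexample with both factor capacities below $6$. Its smaller factor capacity is at least $\sqrt{27}\approx5.196$ [17, Theorem 2(1)].
* Call $\tau$ a *separating threshold* if $C(G\times H)<\tau<\min\{C(G),C(H)\}$ for some $G,H$. Every $\tau\ge6.0101$ is separating, and so is every $\tau\in[5.193957,\sqrt{27})$ [17, Section 2.3].

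He left open whether (1) holds when the minimum is $3$, $4$, $5$ or $6$ [17, Section 6].

### New results

**Theorem 1.** *For every integer $m\ge4$ there is a triangle-free graph $G$ with*
$$C(G\times K_m)<m=C(K_m)<C(G).$$

Thus $3$ is the only integer value of the minimum for which (1) remains undecided.

**Corollary 2.**

1. *Every integer $m\ge4$ lies in an open interval of separating thresholds.*
2. *There are triangle-free graphs $G,H$ with $C(G\times H)<C(H)<4<C(G)<5$.*
3. *There is a single point $\psi$ of the asymptotic spectrum of graphs, in the OR convention, such that for every integer $m\ge4$ some graph $G$ satisfies $\psi(G\times K_m)<m=\min\{\psi(G),\psi(K_m)\}$.*

Part 3 extends [17, Corollary 4] from $m\ge7$ to $m\ge4$.

The proof has two independent parts. To state them, call either of the following an *$m$-representation* of a graph.

* *Algebraic, over a field $\mathbb F$* (Haemers [9]): vectors $x_v\in\mathbb F^m$ and linear functionals $f_v$ with $f_v(x_v)=1$, and with $f_u(x_v)=0$ whenever $u\sim v$.
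* *Geometric* (Lovász [11]): unit vectors $h$ and $x_v$ in a Euclidean space with $\langle h,x_v\rangle=m^{-1/2}$, and with $\langle x_u,x_v\rangle=0$ whenever $u\sim v$.

The *kind* of a representation is "geometric" or "algebraic over $\mathbb F$". An $m$-representation of any kind shows that the capacity is at most $m$.

**Theorem 3.** *There are a graph $A$ on $120$ vertices with an algebraic $4$-representation over $\mathbb F_2$, and a graph $B$ on $11$ vertices with a geometric $4$-representation, such that $C(A)=C(B)=4$ and*
$$\omega(A\vee B^{59})\ge4^{60}+1.$$
*In particular, $C(A\vee B)>C(A)\,C(B)$.*

That capacity is not multiplicative is due to Haemers [10], whose two graphs have upper bounds $3$ and $7$. What matters here is that *both* capacities are as small as $4$.

The second part is Theorem 10 below. For any $m\ge3$, it turns a surplus of a single word between two graphs with $m$-representations into a counterexample to (1) with factor $K_m$.

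**What is not proved.** The case $m=3$ [17, Question 1] and the weak conjecture [17, Conjecture 2] remain open. I do not improve the asymptotic bound of [17, Theorem 3]. The graphs in Theorem 1 are very large and the gaps obtained are very small.

**Sources of ideas.** Lemma 4 is a version of Zeiss's product bound, with an elementary proof. Lemma 8 adapts the palette and hat-guessing argument of OpenAI's superexponential lower bound for multicolour triangle Ramsey numbers [12]; see also [15]. The graph $B$ is modelled on the three-box paradox [1]. Turning a signed identity into a partition of a high-dimensional product is in the spirit of [8]. Codes with one surplus word appear in [3, 6].

## 2. Weights and a product bound

We use weighted forms of the bounds of Haemers and Lovász. A *model* of a graph $X$ is a family of idempotent $d\times d$ matrices $P_v$, $v\in V(X)$, with $P_uP_v=P_vP_u=0$ whenever $u\sim v$. Models come in the same kinds as representations, and each model has a *weight function* $w$.

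* In an algebraic model the matrices are over $\mathbb F$, and $w(v)=\operatorname{rank}(P_v)/d$.
* In a geometric model the matrices are real orthogonal projections, a unit vector $h$ is given, and $w(v)=\|P_vh\|^2$.

An $m$-representation gives a model with all weights $1/m$, by taking $P_v=x_vf_v$ or $P_v=x_vx_v^{\mathsf T}$. For each fixed kind we have the following facts.

**(M1)** *Every clique $K$ of $X^n$ satisfies $\sum_{x\in K}\prod_{j=1}^n w(x_j)\le1$. Hence $C(X)\le t$ if all weights are at least $1/t$.*

Indeed, the matrices $P_{x_1}\otimes\dots\otimes P_{x_n}$, $x\in K$, are idempotents with pairwise zero products. In the algebraic case their images are independent, so their ranks sum to at most $d^n$. In the geometric case their sum is an orthogonal projection, which we apply to $h^{\otimes n}$.

**(M2)** *Models pull back along homomorphisms.*

**(M3)** *A rational convex combination of weight functions is a weight function.* Take a direct sum, with suitable multiplicities in the algebraic case, and with the unit vector $\bigoplus_i\sqrt{\lambda_i}\,h_i$ in the geometric case.

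**(M4)** *Models of $X$ and $Y$ give a model of the disjoint union $X\sqcup Y$ with the same weights.* Use $P_v\otimes I$ on $X$ and $I\otimes P_v$ on $Y$, and in the geometric case the unit vector $h_X\otimes h_Y$.

**(M5)** *Every graph $H$ has a model with all weights at least $1/\chi_f(H)$*, where $\chi_f$ is the fractional chromatic number. The indicator of an independent set is a model with $d=1$. Now apply (M3) to a rational optimal fractional colouring.

**Lemma 4** (cf. [17, Proposition D.1]). *Suppose $X$ and $Y$ have models, possibly of different kinds, with all weights at least $1/t$. If $r\ge\max\{t,\chi_f(H)\}$, then*
$$C\big((X\sqcup Y)\times H\big)\le\sqrt{tr}.$$

*Proof.* The product is $W=(X\times H)\sqcup(Y\times H)$. By (M2), (M4) and (M5), $W$ has a model with weights at least $1/t$ on $X\times H$ and at least $1/r$ on $Y\times H$.

Let $K$ be a clique in $W^n$. A word with at least $n/2$ entries in $X\times H$ has product of weights at least $(tr)^{-n/2}$. By (M1), $K$ contains at most $(tr)^{n/2}$ such words. Exchanging the roles of $X$ and $Y$ gives the same bound for the remaining words. Hence $|K|\le2(tr)^{n/2}$. ∎

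## 3. Two graphs of capacity four

In this section we prove Theorem 3.

### 3.1 The graphs

**The graph $A$.** Its vertices are the pairs $[x,f]$ with $x,f\in\mathbb F_2^4$ and $f\cdot x=1$. There are $15\cdot8=120$ of them. Put
$$[x,f]\sim[y,g]\iff f\cdot y=g\cdot x=0.$$
By definition, $A$ has an algebraic $4$-representation over $\mathbb F_2$.

A *frame* is a set $\{[x_i,f_i]:1\le i\le4\}$, where $(x_i)$ is a basis and $(f_i)$ is its dual basis. Frames are $4$-cliques, so $C(A)=4$. Put $u_i=[e_i,e_i]$ for the standard basis, and let $u=u_1$. Call a vertex of $A$ *bad* if it is not adjacent to $u$. In particular, $u$ itself is bad.

**The graph $B$.** Its vertices are $c_0,c_1,c_2,c_3$, the six vertices $d_i^+,d_i^-$ for $i=1,2,3$, and one more vertex $z$. Its edges are
$$c_i\sim c_j\ \ (i\ne j),\qquad d_i^+\sim d_i^-,\qquad d_i^\pm\sim c_j\ \ (j\notin\{0,i\}),\qquad z\sim d_i^\pm.$$
Let $\epsilon_0,\dots,\epsilon_4$ be an orthonormal basis of $\mathbb R^5$. Put $h=\frac12(\epsilon_0+\epsilon_1+\epsilon_2+\epsilon_3)$ and assign
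$$c_i\mapsto\epsilon_i,\qquad d_i^\pm\mapsto\frac{\epsilon_0+\epsilon_i}{2}\pm\frac{\epsilon_4}{\sqrt2},\qquad z\mapsto\frac{-\epsilon_0+\epsilon_1+\epsilon_2+\epsilon_3}{2}.\tag{2}$$
These are unit vectors, adjacent vertices receive orthogonal vectors, and each has inner product $\frac12$ with $h$. So (2) is a geometric $4$-representation. The $c_i$ form a clique, so $C(B)=4$.

**The plan.** Choosing any frame $\Delta(x)$ for each $x\in\{0,1,2,3\}^{59}$ gives a clique of $4^{60}$ words $(v,c_{x_1},\dots,c_{x_{59}})$, $v\in\Delta(x)$. We want to add the word $(u,z,\dots,z)$. The words whose first entry is bad prevent this.

Suppose two of these words differ in a single coordinate, where they read $c_0$ and $c_i$. We may replace those two entries by $d_i^+$ and $d_i^-$, which are adjacent to $z$. So it is enough to choose the frames in such a way that all the offending words can be paired off.

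### 3.2 An identity among frames

**Lemma 5.** *There are frames $\Delta_1,\dots,\Delta_{14}$ and $\Delta'_1,\dots,\Delta'_{12}$, not necessarily distinct, such that every bad vertex $v$ satisfies*
$$|\{i:v\in\Delta_i\}|=|\{j:v\in\Delta'_j\}|.$$

*Proof.* Work in the free abelian group on $V(A)$, and identify a frame with the sum of its four vertices. Call an element $\Delta-\Delta'$, where $\Delta$ and $\Delta'$ are frames, a *move*. The negative of a move is a move.

*Step 1.* If $[x,f]\sim[y,g]$, then
$$[x+y,f]-[x,f]+[y,f+g]-[y,g]\tag{3}$$
is a move. To see this, let $x_3,x_4$ be a basis of the common kernel of $f$ and $g$. Then $(x,y,x_3,x_4)$ is a basis whose dual basis has the form $(f,g,f_3,f_4)$. The basis $(x+y,y,x_3,x_4)$ has dual basis $(f,f+g,f_3,f_4)$. The difference of the two frames is (3).

*Step 2.* Fix nonzero $f,y$ with $f\cdot y=0$. For $x$ with $f\cdot x=1$, put
$$\delta(x)=[x+y,f]-[x,f].$$
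We claim that $2\delta(x)$ is a sum of four moves.

Suppose $f\cdot\xi=f\cdot\xi'=1$ and $\xi+\xi'\ne y$. Then $y\notin\{0,\xi,\xi',\xi+\xi'\}$, so some $g$ satisfies $g\cdot\xi=g\cdot\xi'=0$ and $g\cdot y=1$. Apply (3) with $x=\xi$ and with $x=\xi'$, and subtract. This shows that $\delta(\xi)-\delta(\xi')$ is a sum of two moves.

Now choose $x'\notin\{x,x+y\}$ with $f\cdot x'=1$. In characteristic two we have $\delta(x+y)=-\delta(x)$. Therefore
$$2\delta(x)=\big(\delta(x)-\delta(x')\big)+\big(\delta(x')-\delta(x+y)\big),$$
and each bracket is a sum of two moves. This proves the claim.

*Step 3.* By Step 2, $2(v'-v)$ is a sum of four moves whenever the distinct vertices $v,v'$ have the same second component. The map $[x,f]\mapsto[f,x]$ preserves frames, so the same holds if they have the same first component. Apply this along the sequence
$$u_1=[e_1,e_1],\quad[e_1+e_2,e_1],\quad[e_1+e_2,e_2],\quad[e_2,e_2]=u_2.$$
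We obtain frames with $2(u_2-u_1)=\sum_{i=1}^{12}(\Delta_i-\Delta_i')$. Put $\Delta_{13}=\Delta_{14}=u_1+u_2+u_3+u_4$. Then
$$\sum_{i=1}^{14}\Delta_i-\sum_{j=1}^{12}\Delta'_j=4u_2+2u_3+2u_4,$$
and no bad vertex occurs on the right. ∎

### 3.3 Placing the frames on a power of a star

Call a graph $\Gamma$ *pairable* if one can assign a frame $\Delta(x)$ to each vertex $x$ of $\Gamma$ so that the following holds: for every bad $v\in V(A)$, the subgraph induced on $\{x:v\in\Delta(x)\}$ has a perfect matching. The empty set counts as perfectly matched. Two observations will be used repeatedly.

* A graph with a perfect matching is pairable: use the same frame everywhere.
* If the vertex set of $\Gamma$ is partitioned by pairable subgraphs, not necessarily induced, then $\Gamma$ is pairable.

Let $S$ be the star with centre $0$ and leaves $1,2,3$. Let $L\subset S$ be the path $1-0-2$. We write $\square$ for the Cartesian product, in which two tuples are adjacent if they differ in exactly one coordinate and are adjacent there. Let $Q_n=K_2^{\square n}$ be the hypercube.

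**Lemma 6.** *The graph $S^{\square59}$ is pairable.*

*Proof.* Let $F_{p,q}$ be the graph with vertices $a_i,b_j,s_{ij},t_{ij}$, for $1\le i\le p$ and $1\le j\le q$, that is the union of the paths $a_i-s_{ij}-t_{ij}-b_j$.

*Step 1: $F_{14,12}$ is pairable.* Take the frames of Lemma 5. Assign $\Delta_i$ to $a_i$ and to all $s_{ij}$ and $t_{ij}$, and assign $\Delta'_j$ to $b_j$.

Given a bad vertex $v$, choose a bijection $\sigma$ from $I=\{i:v\in\Delta_i\}$ to $\{j:v\in\Delta'_j\}$. For each $i\in I$, take the edges $a_is_{i\sigma(i)}$ and $t_{i\sigma(i)}b_{\sigma(i)}$, and the edges $s_{ij}t_{ij}$ for $j\ne\sigma(i)$. These form the required perfect matching.

*Step 2: $Q_{30}$ with any two vertices at distance two removed is pairable.* Regard $Q_{29}$ as the graph on the subsets of $\{\alpha_1,\dots,\alpha_{14},\beta_1,\dots,\beta_{14},\gamma\}$. It contains a copy $F$ of $F_{14,14}$, given by
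$$a_i=\{\alpha_i\},\quad s_{ij}=\{\alpha_i,\beta_j\},\quad t_{ij}=\{\alpha_i,\beta_j,\gamma\},\quad b_j=\{\beta_j,\gamma\}.$$
The graph $F$ has a perfect matching, consisting of the edges $a_is_{ii}$, $t_{ii}b_i$, and $s_{ij}t_{ij}$ for $i\ne j$.

Partition $Q_{30}=Q_{29}\,\square\,K_2$ into a lower copy of $F$, an upper copy of $F$, and edges in the last direction. Delete $b_{13}$ and $b_{14}$ from the lower copy. The rest of that copy splits into $F_{14,12}$ and the edges $s_{ij}t_{ij}$ with $j\in\{13,14\}$. So the remaining graph is pairable.

The two deleted vertices are at distance two. The automorphism group of the hypercube is transitive on such pairs, which completes this step.

*Step 3: $S\,\square\,L^{\square29}$ is pairable.* In $L^{\square29}$, put $y=(1,1,1,\dots,1)$ and $y'=(0,0,1,\dots,1)$.

The graph $L^{\square29}-y$ has a perfect matching: exchange $0$ and $2$ in the first coordinate that differs from $1$.

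The graph $L^{\square29}-y'$ also has one. Apply the same rule to the coordinates $3,\dots,29$. The vertices left over form a $3\times3$ grid without its centre, which is an $8$-cycle.

Now partition the vertices of $S\,\square\,L^{\square29}$ into the following parts:

* the hypercube $\{0,1\}^{30}$ without $(0,y)$ and $(0,y')$, which is pairable by Step 2;
* the two edges $(0,y)(2,y)$ and $(0,y')(3,y')$;
* the set $\{0,1\}\times\big(\{0,1,2\}^{29}\setminus\{0,1\}^{29}\big)$, which is perfectly matched along the first coordinate;
* the sets $\{2\}\times(L^{\square29}-y)$ and $\{3\}\times(L^{\square29}-y')$, which have perfect matchings.

Every part is pairable.

*Step 4.* The sixteen vertices of $S\,\square\,S$ are partitioned by the four paths
$$11-10-12,\qquad21-20-22,\qquad31-30-33,\qquad13-03-23$$
and the two edges $32-02$ and $01-00$. Hence $S^{\square59}=S\,\square\,(S\,\square\,S)^{\square29}$ is partitioned by subgraphs $S\,\square\,R_1\,\square\cdots\square\,R_{29}$, where each $R_i$ is a copy of $L$ or of $K_2$. If some $R_i$ is $K_2$, this subgraph has a perfect matching. Otherwise it is pairable by Step 3. ∎

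### 3.4 Proof of Theorem 3

By Lemma 6, fix frames $\Delta(x)$ for $x\in\{0,1,2,3\}^{59}$. For each bad $v$, fix a perfect matching $M_v$ of $\{x:v\in\Delta(x)\}$ in $S^{\square59}$.

For each of the $4^{60}$ pairs $(x,v)$ with $v\in\Delta(x)$, we define a word $W(x,v)$ of $A\vee B^{59}$.

* If $v\sim u$, put $W(x,v)=(v,c_{x_1},\dots,c_{x_{59}})$.
* If $v$ is bad, let $x'$ be the partner of $x$ in $M_v$. Then $x$ and $x'$ differ in one coordinate $j$, and $\{x_j,x'_j\}=\{0,i\}$ for some $i\ne0$. Start from $(v,c_{x_1},\dots,c_{x_{59}})$. Replace $c_{x_j}$ in coordinate $j$ by $d_i^+$ if $x_j=0$, and by $d_i^-$ if $x_j=i$.

Give $c_i$ the *support* $\{i\}$, and give $d_i^\pm$ the support $\{0,i\}$. By the definition of $B$, vertices with disjoint supports are adjacent.

The *box* of $W(x,v)$ is the product of the supports of its 59 entries from $B$. It is $\{x\}$ in the first case and $\{x,x'\}$ in the second. In both cases, $v$ belongs to the frame of every point of the box.

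Let $(x,v)\ne(y,v')$. We show that $W(x,v)$ and $W(y,v')$ are adjacent.

1. If their boxes are disjoint, then the supports are disjoint in some coordinate. The words are adjacent there.
2. If their boxes meet and $v\ne v'$, then $v$ and $v'$ lie in a common frame. So $v\sim v'$.
3. If their boxes meet and $v=v'$, then $x\ne y$, so $v$ is bad and both boxes are edges of $M_v$. They therefore coincide, and $x,y$ are partners. The words have the adjacent entries $d_i^+$ and $d_i^-$ in the same coordinate.

Finally, $(u,z,\dots,z)$ is adjacent to every $W(x,v)$, because either $v\sim u$ or $W(x,v)$ has an entry $d_i^\pm\sim z$. This gives a clique of size $4^{60}+1$.

It follows that $\omega\big((A\vee B)^{59}\big)\ge4^{58}(4^{60}+1)>16^{59}$, so $C(A\vee B)>16$. ∎

## 4. From one surplus word to a counterexample

The graph $A\sqcup B$ contains $K_4$, so it satisfies (1) with the factor $K_4$. We will replace $A$ and $B$ by sparser graphs. Their capacities will drop strictly below $4$, while the capacity of their union stays above $4$.

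### 4.1 Zykov towers

We use a variant of Zykov's construction [18]. For a graph $X$ and an integer $q\ge1$, form $Z_q(X)$ from $q$ disjoint copies of $X$. For every way of selecting one vertex from each copy, add a *new vertex* adjacent to exactly the selected vertices. If $X$ is triangle-free, then so is $Z_q(X)$.

A *tower of height $N$* is a graph $T=T_N$, where $T_1=K_1$ and $T_i=Z_{q_i}(T_{i-1})$ for some $q_2,\dots,q_N\ge1$. Copies of the vertex of $T_1$ have *level* $1$. Copies of the new vertices of $T_i$ have level $i$. We write $\ell(y)$ for the level of $y$.

A tower is triangle-free, and $\ell$ is a proper colouring of it. The vertices of level at most $i$ induce a disjoint union of copies of $T_i$.

We need the hat-guessing strategy for complete bipartite graphs of Butler, Hajiaghayi, Kleinberg and Leighton [5]; see also [2, 7].

**Lemma 7.** *Let $V$ be a set of size $p\ge1$, and put $s=p^{p^p}$. There are maps $g:V^p\to V^s$ and $f:V^s\to V^p$ with the following property. For all $x\in V^p$ and $y\in V^s$, either $f(y)$ agrees with $x$ in some coordinate, or $g(x)$ agrees with $y$ in some coordinate.*

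*Proof.* Index the coordinates of $V^s$ by the functions $\gamma:V^p\to V$, and put $g(x)_\gamma=\gamma(x)$. Given $y$, let
$$U=\{x:\gamma(x)\ne y_\gamma\text{ for all }\gamma\}.$$
No $\gamma$ maps $U$ onto $V$, so $|U|<p$. Choose $f(y)$ so that, for each $i\le|U|$, it agrees in coordinate $i$ with the $i$th element of $U$. ∎

**Lemma 8.** *Every graph $X$ satisfies $\sup_qC(Z_q(X))\ge C(X)+1$. Consequently, for every $N\ge1$ and $\varepsilon>0$, some tower of height $N$ has capacity greater than $N-\varepsilon$.*

*Proof.* Apply Lemma 7 to $V=V(X)$, and note that $s\ge p$. Fix $0<c<C(X)$. There is $\kappa>0$ with $\omega(X^r)\ge\kappa c^r$ for all $r\ge0$, where $X^0=K_1$.

Given $n$, use the binomial theorem to choose $k$ with $\binom nk c^{n-k}\ge(c+1)^n/(n+1)$. For a $k$-subset $P$ of $[n]=\{1,\dots,n\}$, at most $(n+1)^{2s}$ $k$-subsets $Q$ satisfy $|P\setminus Q|<s$. A greedy choice therefore gives a family $\mathcal P$ of $k$-subsets with
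$$|\mathcal P|\ge\binom nk(n+1)^{-2s},\qquad|P\setminus Q|=|Q\setminus P|\ge s\quad\text{for distinct }P,Q\in\mathcal P.$$

Put $q=|\mathcal P|$, and name the copies of $X$ in $Z_q(X)$ as $X_P$, $P\in\mathcal P$. For each $P$, take a maximum clique $\mathcal K_P$ of $X^{n-k}$, with its coordinates indexed by $[n]\setminus P$.

We extend each $x\in\mathcal K_P$ to a word $\hat x$ of $Z_q(X)^n$. At a position $a\notin P$, its entry is the copy of $x_a$ in $X_P$. At a position $a\in P$, its entry is a new vertex. To specify this new vertex, we must say which vertex it selects in each copy $X_Q$.

For each unordered pair of distinct members of $\mathcal P$, fix an ordering $(P,Q)$. Also fix sets $I\subseteq Q\setminus P$ and $J\subseteq P\setminus Q$ of sizes $p$ and $s$, and identify $V^I$ with $V^p$ and $V^J$ with $V^s$. We impose two rules.

* For $x\in\mathcal K_P$ and $b\in J$, the new vertex $\hat x_b$ selects $g(x|_I)_b$ in $X_Q$.
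* For $y\in\mathcal K_Q$ and $a\in I$, the new vertex $\hat y_a$ selects $f(y|_J)_a$ in $X_P$.

For a fixed word, the rules from different pairs concern different copies of $X$, so they do not conflict. Make all other selections arbitrarily.

Distinct words from the same $\mathcal K_P$ are adjacent at a position outside $P$. Words from $\mathcal K_P$ and $\mathcal K_Q$ are adjacent at a position in $I\cup J$, by Lemma 7. Hence
$$C(Z_q(X))^n\ge|\mathcal P|\,\kappa c^{n-k}\ge\kappa\,(c+1)^n(n+1)^{-2s-1}.$$
Take $n$th roots, let $n\to\infty$, and then let $c\to C(X)$. This proves the first statement. The second follows by induction on $N$. ∎

### 4.2 A strict gain in every weight

Let $T$ be a tower of height $N$, let $X$ be a graph, and let $\pi:[N]\to V(X)$ be any map. Write $\bar y=\pi(\ell(y))$ for $y\in V(T)$. Let $T[\pi]$ be the spanning subgraph of $T$ that keeps an edge $yy'$ exactly when $\bar y\sim\bar y'$ in $X$. Then $y\mapsto\bar y$ is a homomorphism $T[\pi]\to X$.

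**Lemma 9.** *If $m\ge3$ and $X$ has an $m$-representation, then $T[\pi]$ has a model of the same kind in which every weight is strictly greater than $1/m$.*

*Proof.* Let $(P_v)$ be the model of $X$ given by the representation. We first record a symmetry.

> $(*)$ If $b$ and $b'$ are neighbours of $a$ in $X$, there is an invertible matrix $R$ with $RP_aR^{-1}=P_a$ and $RP_{b'}R^{-1}=P_b$. In the geometric case, $R$ can be taken orthogonal with $Rh=h$.

In the algebraic case,
$$\mathbb F^m=\mathbb Fx_a\oplus\mathbb Fx_b\oplus(\ker f_a\cap\ker f_b),$$
and the same holds with $b'$ in place of $b$. Let $R$ fix $x_a$, send $x_{b'}$ to $x_b$, and map $\ker f_a\cap\ker f_{b'}$ onto $\ker f_a\cap\ker f_b$. In the geometric case, $(h,x_a,x_{b'})$ and $(h,x_a,x_b)$ have the same Gram matrix, so an orthogonal map carries one triple to the other. This proves $(*)$. In both cases, conjugation by $R$ preserves weights.

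*Step 1: improving one vertex.* Fix a vertex $y^*$ of level $i$, and put $a=\pi(i)$. We construct a model in which $y^*$ has weight greater than $1/m$, and every other vertex of level at most $i$ has weight $1/m$.

Start with the model that assigns $P_{\bar y}$ to each $y$ of level at most $i$, and $0$ to all higher vertices. If $y^*$ has no neighbour of lower level in $T[\pi]$, change its matrix to the identity. This gives the required model.

Otherwise $i\ge2$, and we can fix a neighbour $b$ of $a$ in $X$. The vertex $y^*$ is a new vertex of a copy $Y$ of $T_i$. This copy consists of copies $Y_1,\dots,Y_{q_i}$ of $T_{i-1}$ together with vertices of level $i$. In $T[\pi]$, the vertex $y^*$ has at most one neighbour in each $Y_j$.

For each $j$ for which it has such a neighbour $y_j$, apply $(*)$ with $b'=\bar y_j$ to obtain $R_j$. Conjugate all matrices on $Y_j$ by $R_j$. Finally, change the matrix of $y^*$ to $I-P_b$.

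We check the edges between vertices of level at most $i$.

* Edges outside $Y$ are unaffected.
* On an edge inside some $Y_j$, both matrices are conjugated in the same way.
* On an edge from $Y_j$ to a vertex of level $i$ other than $y^*$, the products remain zero because $R_j$ commutes with $P_a$.
* Every lower neighbour of $y^*$ now carries $P_b$, and $P_b(I-P_b)=(I-P_b)P_b=0$.

So this is a model. The weight of $y^*$ is $1-1/m$, which exceeds $1/m$ because $m\ge3$. No other weight has changed.

*Step 2: improving all vertices.* Average the models of Step 1 over all $y^*$ of level $i$, using (M3). This gives a weight function $w_i$ that equals $1/m$ below level $i$ and exceeds $1/m$ on level $i$.

By downward induction we construct weight functions $W_i$ that equal $1/m$ below level $i$ and exceed $1/m$ on all levels from $i$ to $N$. Put $W_N=w_N$. Given $W_{i+1}$, put
$$W_i=(1-\lambda)W_{i+1}+\lambda w_i.$$
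Here $\lambda\in(0,1)$ is rational and small enough to preserve the finitely many strict inequalities above level $i$. The function $W_1$ proves the lemma. ∎

### 4.3 The reduction

**Theorem 10.** *Let $m\ge3$ be an integer, and let $X$ and $Y$ have $m$-representations, of any kinds. Suppose that $\omega(X^a\vee Y^b)>m^{a+b}$ for some $a,b\ge1$. Then there are a real number $t<m$ and triangle-free graphs $X',Y'$, with homomorphisms $X'\to X$ and $Y'\to Y$, such that:*

1. *$X'$ and $Y'$ have models, of the same kinds as the representations of $X$ and $Y$ respectively, with all weights at least $1/t$;*
2. *the graph $G=X'\sqcup Y'$ satisfies $C(G\times K_m)\le\sqrt{tm}<m<C(G)$.*

*Proof.* Put $k=a+b$ and $N=m^k+1$. List $N$ pairwise adjacent words of $X^a\vee Y^b$, and let $\pi_j(i)$ be the $j$th entry of the $i$th word. By Lemma 8, there is a tower $T$ of height $N$ with $C(T)>m^k$. Put
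$$X'=\bigsqcup_{j=1}^{a}T[\pi_j],\qquad Y'=\bigsqcup_{j=a+1}^{k}T[\pi_j].$$
These graphs are triangle-free and map homomorphically to $X$ and $Y$. Lemma 9 and (M4) give part 1 for some $t<m$. Lemma 4 with $r=m$ then gives $C(G\times K_m)\le\sqrt{tm}$.

Every edge of $T$ joins two different levels. The corresponding two words are adjacent in some coordinate $j$, so the edge belongs to $T[\pi_j]$. Send each $y\in V(T)$ to the word whose $j$th entry is the copy of $y$ in $T[\pi_j]$. This is a homomorphism $T\to G^k$. Therefore
$$C(G)^k=C(G^k)\ge C(T)>m^k.\qquad∎$$

## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Let $m\ge4$. Obtain $A_m$ and $B_m$ from $A$ and $B$ by adding $m-4$ vertices, each adjacent to all other vertices.

Give each added vertex its own new coordinate. This extends the representation of $A$ to an algebraic $m$-representation of $A_m$ over $\mathbb F_2$. It also extends (2) to a geometric $m$-representation of $B_m$, with unit vector $(2h+\eta_1+\dots+\eta_{m-4})/\sqrt m$, where the $\eta_i$ are the new basis vectors.

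Extend a $4$-clique of $A$ and a $4$-clique of $B$ by the added vertices. Taking products gives a clique of size $m^{60}$ in $A_m\vee B_m^{59}$. Keep the $m^{60}-4^{60}$ words of this clique that contain an added vertex. Each of them is adjacent to every word of $A\vee B^{59}$. Together with the clique of Theorem 3, they give
$$\omega(A_m\vee B_m^{59})\ge m^{60}+1.$$
Now apply Theorem 10 with $X=A_m$ and $Y=B_m$. ∎

*Proof of Corollary 2.* For a given $m\ge4$, let $G=X'\sqcup Y'$ and $t<m$ be as in the preceding proof.

**Part 1.** Choose $n\ge2$ with $t(m+1/n)<m^2$. Let $H$ be the join of $K_{m-2}$ and the cycle of length $2n+1$. Then $\chi_f(H)=m+1/n$, so Lemma 4 gives $C(G\times H)<m$.

Bohman and Holzman [3] proved that every odd cycle has OR-capacity greater than $2$. OR-capacity is superadditive under joins [13], so $C(H)>m$. Hence the open interval from $C(G\times H)$ to $\min\{C(G),C(H)\}$ contains $m$.

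**Part 2.** Take $m=4$. By Lemma 8, there is a tower $H$ of height $4$ with $C(H)>\sqrt{4t}$. It is triangle-free and $4$-colourable, so Lemma 4 gives $C(G\times H)\le\sqrt{4t}<C(H)$. Applying Lemma 9 with $X=K_4$ and a bijection $\pi$, and then (M1), gives $C(H)<4$.

It remains to show $C(G)<5$. The graph $B$ is $5$-colourable: give $c_i$ and $d_i^-$ colour $i$, give every $d_i^+$ colour $0$, and give $z$ colour $4$. Also $\chi(A)\le120$. By (M2), (M4) and (M5), $G$ therefore has two models:

* an algebraic model with weights at least $1/4$ on $X'$ and at least $1/5$ on $Y'$;
* a geometric model with weights at least $1/120$ on $X'$ and at least $1/4$ on $Y'$.

In a clique of $G^n$, apply (M1) with the first model to the words having at least $n/20$ entries in $X'$. Apply it with the second model to the other words. This gives
$$C(G)\le\max\{4^{1/20}\,5^{19/20},\ 4\cdot30^{1/20}\}<5,$$
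since $30<(5/4)^{20}$.

**Part 3.** A point of the asymptotic spectrum in the OR convention is a graph parameter that is homomorphism-monotone, additive under joins, multiplicative under OR-products, and equal to $1$ on $K_1$. Every such point is at least $C$ and takes the value $m$ on $K_m$.

Two such points are $\bar\vartheta$, the Lovász number of the complement, and $\varphi$, the fractional Haemers bound of the complement over $\mathbb F_2$ [4]. By Vrana's results [16], in the form stated in [17, Lemma 2.1], there is a spectral point $\psi$ with $\psi\le\sqrt{\varphi\,\bar\vartheta}$ on all graphs. Moreover, $\psi$ of a disjoint union is the maximum of its values on the parts.

For the algebraic model of $X'$, the block matrix $(P_uP_v)_{u,v}$ has rank at most $d$, vanishes on edges, and has diagonal blocks of rank at least $d/t$. Hence $\varphi(X')\le t$ by [4, Section 2]. For the geometric model of $Y'$, the normalised vectors $P_vh$ show that $\bar\vartheta(Y')\le t$.

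Projecting each product to its two factors gives $\psi(X'\times K_m)\le\sqrt{tm}$ and $\psi(Y'\times K_m)\le\sqrt{tm}$. Therefore
$$\psi(G\times K_m)\le\sqrt{tm}<m<C(G)\le\psi(G).$$
The point $\psi$ does not depend on $m$. ∎

**The remaining case.** Theorem 10 also holds for $m=3$. To settle the last integer case negatively, it would therefore suffice to find graphs $X,Y$ with $3$-representations and $\omega(X^a\vee Y^b)>3^{a+b}$. I do not know whether such graphs exist.
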